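\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\DeclareMathOperator{\xc}{xc}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spn}{span}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}

\title{A Short Proof that Regular Matroids Have\\
Extended Formulations of Quadratic Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the independence polytope of a regular matroid with $n$ elements and
rank~$r$ has extension complexity $O(rn)$, and hence $O(n^2)$. The quadratic bound was stated by
Kaibel, Lee, Walter and Weltge, whose argument turned out to be incorrect, and both bounds were
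recently proved by Aprile. Our proof admits two-dimensional subspaces as elements alongside the
points of the matroid. The resulting statement follows by a plain induction from the basic form of
Seymour's decomposition theorem. The construction runs in polynomial time.
\end{abstract}

\section{Introduction}

A polytope with many facets may be the linear image of a polytope with few. An \emph{extended
formulation} of a polytope $P$ is a system of linear equations and inequalities whose solution set
is bounded and maps linearly onto~$P$. Its \emph{size} is its number of inequalities, and the least
possible size is the \emph{extension complexity} $\xc(P)$.

We are concerned with the \emph{independence polytope} $P(\M)$ of a matroid~$\M$, the convex hull
of the characteristic vectors $\chi(I)$ of its independent sets~$I$. Write $E$ for the ground set,
$\rk$ for the rank function and $x(S):=\sum_{e\in S}x_e$. By a theorem of Edmonds~\cite{Edmonds},
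\begin{equation}\label{eqEdmonds}
  P(\M)=\{x\in\R^E_+ \mid x(S)\le\rk(S)\text{ for all }S\subseteq E\}.
\end{equation}
In general, $\xc(P(\M))$ can be exponential in $n:=|E|$, as Rothvo\ss~\cite{Rothvoss} proved. For
graphic and cographic matroids it is $O(n^2)$, by the spanning-tree formulations of
Wong~\cite{Wong} and Martin~\cite{Martin}.

Kaibel, Lee, Walter and Weltge~\cite{KLWW} stated the same bound for all \emph{regular} matroids,
those representable over every field. Their plan was to combine formulations along the $1$-, $2$-
and $3$-sums of Seymour's decomposition~\cite{Seymour}, but they later reported a fatal error in
the case of $3$-sums~\cite{Correction}. Aprile and Fiorini~\cite{AF} then obtained the bound
$O(n^6)$. Very recently, Aprile~\cite{Aprile} proved the bound $O(rn)$ for rank~$r$, which settles
the original claim.

Aprile's proof is the closest to ours. It handles a $3$-sum with one copy of a formulation for one
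summand and three copies for the other, where certain marked triangles carry two sets of
coordinates. From~\cite{AF} it imports a classification of the connected flats of a $3$-sum, a
refined decomposition tree, and two special formulations for graphic and cographic matroids with
marked triangles. We need none of these results, owing to three changes.
\begin{itemize}
\item We treat the subspace spanned by a triangle as an element with a single variable. The gluing
  step then reduces to the dimension formula for subspaces, and one argument covers all three
  kinds of sums.
\item In this language, the graphic and the cographic case both follow from one short lemma about
  orienting a tree.
\item We let the factor three accumulate in the recursion, but always put it on the smaller part.
  This is harmless because $a^2+3b^2\le(a+b)^2$ for $a\ge b\ge0$. So we can split anywhere and
  keep no decomposition tree.
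\end{itemize}
Apart from textbook facts on matroids~\cite{Oxley}, the proof of the bound uses
only~\eqref{eqEdmonds} and Seymour's theorem.

Several ideas are borrowed. The coupling in Lemma~\ref{lemGlue}, with its five states and three
copies, is a subspace version of Aprile's gadget \cite[Lemma~4 and Proposition~7]{Aprile}.
Strengthening the induction to a formulation that lies between two polytopes goes back
to~\cite{AF}, as does reducing cographic triangles to nodes of degree three. Lemma~\ref{lemTree} is
a variant of Martin's construction~\cite{Martin} with node variables, which are familiar from
Steiner tree formulations~\cite{GM}. The inequalities~\eqref{eqSubspace} are those of Vande Vate's
fractional matroid matchings~\cite{VandeVate}. In the graphic case they amount to Warme's
inequalities for spanning trees of hypergraphs~\cite{Warme}.

\paragraph{Outline.}
Section~\ref{secGraphic} introduces configurations of points and lines and deals with the graphic
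and cographic ones. In Section~\ref{secRegular}, Seymour's theorem is used to split all other
regular configurations of rank at least six. Section~\ref{secResult} contains the gluing step and
the main theorem, and Section~\ref{secRemarks} closes with a question.

\section{Graphic and Cographic Matroids}
\label{secGraphic}

A \emph{configuration} is a finite nonempty family $\A$ of subspaces of a vector space
over~$\F_2$, each of dimension one (a \emph{point}) or two (a \emph{line}). Members may overlap or
be repeated. We write $m$ for the number of members, $E$ for the set of nonzero vectors lying in
some member, $V$ for the span of~$E$, and $r:=\dim V$ for the \emph{rank}. The vectors in $E$ form
a simple binary matroid $\M(\A)$, and we call $\A$ \emph{regular} or \emph{graphic} if this matroid
is. A subset of $E$ sums to zero exactly if it is a \emph{cycle}, i.e., a disjoint union of
circuits. Hence any two representations of $\M(\A)$ over $\F_2$ differ by a linear isomorphism of
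their spans, and we may use whichever is convenient.

A \emph{basis} of $\A$ is a subfamily $\B$ with $V=\bigoplus_{A\in\B}A$. For a subspace $W$, the
sum of the spaces $A\cap W$ with $A\in\B$ is direct and lies in~$W$. Thus $x=\chi(\B)$ satisfies
\begin{equation}\label{eqSubspace}
  \sum_{A\in\A}\dim(A\cap W)\,x_A\le\dim W\qquad\text{for all subspaces }W\subseteq V.
\end{equation}
A \emph{formulation} of $\A$ is a linear system in $x\in\R^{\A}$ and possibly further variables,
with bounded solution set, such that
\begin{itemize}
\item[(F1)] for every basis $\B$ there is a solution with $x=\chi(\B)$, and
\item[(F2)] every solution satisfies~\eqref{eqSubspace}.
\end{itemize}
Let $s(\A)$ be the least number of inequalities in a formulation. The system consisting of $x\ge0$
and~\eqref{eqSubspace} is always a formulation. Since $\F_2^5$ has $374$ subspaces,
\begin{equation}\label{eqSmall}
  s(\A)\le m+374\qquad\text{if }r\le5.
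\end{equation}

Both constructions in this section rest on the next lemma. Graphs may have loops and parallel
edges, $N(K)$ is the set of ends of the edges in~$K$, and $[\,\cdot\,]$ is $1$ if the enclosed
statement holds and $0$ otherwise.

\begin{lemma}\label{lemTree}
Let $H=(N,F)$ be a graph, $f\in F$, $c\in\R^N$ and $w\in\R^F$. With a variable $z_{e,v}$ for each
edge $e$ and each end $v$ of~$e$, consider the system
\[
  z\ge0,\qquad \sum_v z_{e,v}=w_e+[e=f]\quad(e\in F),\qquad \sum_e z_{e,v}=c_v\quad(v\in N).
  \tag{$\Sigma_f$}
\]
\begin{itemize}
\item[(a)] If $c$ and $w$ are the characteristic vectors of the nodes and edges of a tree in $H$
  that contains an end of~$f$, then $(\Sigma_f)$ has a solution.
\item[(b)] If $(\Sigma_f)$ has a solution, then $w(K)\le c(N(K))-1$ whenever $f\in K\subseteq F$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), root the tree at an end $k$ of~$f$. Starting from $z=0$, add $1$ to $z_{f,k}$, and for
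each tree edge $e$ add $1$ to $z_{e,v}$, where $v$ is the end of $e$ farther from~$k$. For (b),
note that $w(K)+1=\sum_{e\in K}\sum_v z_{e,v}\le c(N(K))$.
\end{proof}

Below, $c$ and $w$ are affine functions of~$x$. We impose $x\ge0$ and several systems
$(\Sigma_f)$, each with its own variables $z$ and at most $2|F|$ inequalities. Boundedness will
follow from (F2): the inequality for $W=V$ bounds~$x$, and then the equations bound~$z$.

\begin{proposition}\label{propGraphic}
Every graphic configuration satisfies $s(\A)\le13rm$.
\end{proposition}

\begin{proof}
We may assume that $E$ is the edge set of a connected simple graph $G$ with $r+1$ nodes, the edge
$uv$ being the vector $\chi(\{u,v\})$ over~$\F_2$. The nonzero vectors of a member $A$ are then all
edges on some set $N_A$ of $\dim A+1$ nodes.

Let $H$ be the bipartite graph that joins each member $A$ to the nodes in~$N_A$. Put $c_v:=1$ for
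the nodes $v$ of~$G$, and $c_A:=w_{Av}:=x_A$ for $A\in\A$ and $v\in N_A$. For each node $v$
of~$G$, choose one edge $f$ of $H$ at $v$ and impose~$(\Sigma_f)$. Together with $x\ge0$, this
makes at most $6m(r+1)+m\le13rm$ inequalities.

(F1) Let $\B$ be a basis. The subgraph of $H$ induced by $\B$ and the nodes of $G$ is connected,
as $\B$ spans~$V$. It has $r+1+|\B|$ nodes and $\sum_{A\in\B}(\dim A+1)=r+|\B|$ edges. So it is a
tree, and Lemma~\ref{lemTree}(a) applies.

(F2) Given $W$, call distinct nodes $u,v$ of $G$ equivalent if $\chi(\{u,v\})\in W$. This
partitions the nodes into classes~$U$, and
\[
  \dim W\ge\sum_U(|U|-1),\qquad
  \dim(A\cap W)=\sum_{U:\,N_A\cap U\ne\emptyset}(|N_A\cap U|-1).
\]
Lemma~\ref{lemTree}(b), applied to the set of all edges of $H$ with an end in~$U$, gives
\[
  \sum_{A:\,N_A\cap U\ne\emptyset}(|N_A\cap U|-1)\,x_A\le|U|-1.
\]
Summing over the classes yields~\eqref{eqSubspace}.
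\end{proof}

Now suppose that $\M(\A)$ is the cographic matroid of a connected graph $H=(N,E)$. Its cycles are
the cuts $\delta(X)$, and its circuits are the nonempty cuts with two connected shores. We have
$r=|E|-|N|+1$ and
\begin{equation}\label{eqCorank}
  \rk(E\setminus K)=r-|K|+|N(K)|-\kappa(K)\qquad\text{for }K\subseteq E,
\end{equation}
where $\kappa(K)$ counts the components of the graph $(N(K),K)$. We call $\A$ \emph{strictly
cographic} if $H$ can be chosen such that every line $A\in\A$ has a node $v_A$ whose incident edges
are exactly the three nonzero vectors of~$A$. These edges form a cut, so none of them is a loop.

\begin{proposition}\label{propCographic}
Every strictly cographic configuration satisfies $s(\A)\le19rm$.
\end{proposition}

\begin{proof}
For $e\in E$ and $v\in N$ put
\[
  w_e:=1-\sum_{A\ni e}x_A,\qquad c_v:=1-\sum_{\text{lines }A:\ v_A=v}x_A .
\]
Impose $x\ge0$, the equation $\sum_A\dim(A)\,x_A=r$, and $(\Sigma_f)$ for all $f\in E$. As $\M(\A)$
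is simple, $H$ has no cut with one or two edges. So $H$ has a single node or minimum degree at
least three, and in both cases $r=|E|-|N|+1\ge|E|/3$. Since also $|E|\le3m$, we have used at most
$2|E|^2+m\le19rm$ inequalities.

(F1) Let $\B$ be a basis and $x=\chi(\B)$. The equation holds. No edge lies in two members
of~$\B$, so the nodes $v_A$ of the lines $A\in\B$ are distinct and pairwise nonadjacent. Pick
$\dim A$ nonzero vectors from each $A\in\B$. They form a basis of $\M(\A)$, so the other edges form
a spanning tree of~$H$, in which these nodes $v_A$ are leaves. Removing these leaves gives a tree
with characteristic vectors $c$ and~$w$. It contains an end of every edge of~$H$, and
Lemma~\ref{lemTree}(a) applies.

(F2) Given $W$, let $K:=E\setminus W$. For a point $A$ we have $\dim(A\cap W)=\dim A-|A\cap K|$.
A line $A$ has $0$, $2$ or $3$ vectors outside~$W$, and hence
$\dim(A\cap W)=\dim A-|A\cap K|+[v_A\in N(K)]$. Therefore
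\begin{align*}
  \sum_A\dim(A\cap W)\,x_A
  &=r-\sum_{e\in K}(1-w_e)+\sum_{v\in N(K)}(1-c_v)\\
  &\le r-|K|+|N(K)|-\kappa(K),
\end{align*}
by Lemma~\ref{lemTree}(b) for each component of $(N(K),K)$. By~\eqref{eqCorank}, the right-hand
side equals $\rk(E\cap W)\le\dim W$.
\end{proof}

\section{Regular Matroids}
\label{secRegular}

A \emph{split} of a configuration $\A$ is a pair of proper subspaces $V_1,V_2$ of $V$ such that
$E\subseteq V_1\cup V_2$ and $L:=V_1\cap V_2$ has dimension at most two. It is \emph{regular} if
each of the two sets
\[
  E_i:=(E\cap V_i)\cup(L\setminus\{0\})
\]
forms a regular matroid. Note that $E_i$ spans~$V_i$: a vector of $V_1$, say, is a sum $v_1+v_2$
with $v_j\in\spn(E\cap V_j)$, and then $v_2\in L$.

Every member of $\A$ lies in $V_1$ or in~$V_2$, since two of the three nonzero vectors of a line
lie on the same side. Fix a partition $\A=\A_1'\uplus\A_2'$ such that the members of $\A_i'$ lie
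in~$V_i$, and let $\Lambda$ consist of the at most four nonzero subspaces of~$L$. The \emph{parts}
of the split are the configurations
\[
  \A_i:=\A_i'\uplus\Lambda\qquad(i=1,2),
\]
where the members of $\Lambda$ are added as new members even if they already occur. The set of
nonzero vectors of $\A_i$ is~$E_i$. So the parts of a regular split are regular, and they have
smaller rank than~$\A$.

\subsection{Seymour's Decomposition Theorem}

Let $\M_1,\M_2$ be binary matroids on ground sets $S_1,S_2$, and let $T:=S_1\cap S_2$. Assume that
$T$ is empty, is a single element that is a loop of neither matroid, or is a three-element circuit
of both. Assume also that, for $i=1,2$, the set $T$ contains no cocircuit of $\M_i$ and
$|S_i\setminus T|>|T|$. The \emph{$1$-, $2$- or $3$-sum} of $\M_1$ and~$\M_2$, respectively, is the
binary matroid on $S_1\triangle S_2$ whose cycles are the sets $C_1\triangle C_2$, where $C_i$ is a
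cycle of $\M_i$ and $C_1\cap T=C_2\cap T$.

\begin{theorem}[Seymour~\cite{Seymour}, see also {\cite[Chap.~13]{Oxley}}]\label{thmSeymour}
Every regular matroid is graphic, cographic, isomorphic to a certain matroid $R_{10}$ of rank five,
or a $1$-, $2$- or $3$-sum of two regular matroids.
\end{theorem}

For configurations, this takes the following form.

\begin{lemma}\label{lemSplit}
A regular configuration of rank at least six is graphic, is strictly cographic, or has a regular
split.
\end{lemma}

\begin{proof}
Suppose first that $\M(\A)$ is a sum of regular matroids $\M_1,\M_2$ as above. Represent $\M_i$ by
vectors spanning a space~$V_i$ over~$\F_2$. As the two matroids agree on~$T$, we can glue these
spaces such that $T$ is represented by the same vectors in both and
$L:=V_1\cap V_2=\spn T=T\cup\{0\}$. Two sets $Z_i\subseteq S_i\setminus T$ have the same sum
exactly if both sums equal the sum of one subset of~$T$. So the vectors of $S_1\triangle S_2$
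represent $\M(\A)$, and we may take them to be~$E$. Since $T$ contains no cocircuit,
$S_i\setminus T$ spans~$V_i$, whence $V=V_1+V_2$. The vectors in $S_i\setminus T$ are distinct and
nonzero, and there are more than $|T|$ of them. Thus $V_1,V_2\ne L$, which means $V_2,V_1\ne V$.
Finally, $E_i$ is the set of vectors representing~$\M_i$. So we have a regular split.

By Theorem~\ref{thmSeymour}, it remains to treat the case that $\M(\A)$ is the cographic matroid of
a connected graph~$H$. The nonzero vectors of a line $A\in\A$ form a cut $\delta(X)$ with connected
shores. Let $F_1$ and $F_2$ be the sets of edges within $X$ and within its complement. If one of
them is empty, that shore is a single node, which serves as~$v_A$. So unless $\A$ is strictly
cographic, there is a line $A$ for which both are nonempty.

Put $V_i:=A+\spn F_i$. We claim that $V_1\cap V_2=A$. Indeed, suppose that sets $Z_i\subseteq F_i$
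have the same sum modulo~$A$. Then $Z_1\cup Z_2$ together with a subset of $\delta(X)$ is a cut
$\delta(Y)$. The cut $\delta(X\cap Y)$ consists of $Z_1$ and a subset of $\delta(X)$, so the sum of
$Z_1$ lies in~$A$, as claimed. Since $F_i$ is nonempty and disjoint from~$A$, both subspaces differ
from $A$ and are therefore proper. They cover~$E$, and the split is regular because
$E_i\subseteq E$.
\end{proof}

\section{Main Result}
\label{secResult}

We begin with the quantity by which the induction bounds $s(\A)$. It is essentially the product
$rm$, adjusted for the overlap of the two parts. For a configuration of rank $r$ with $m$ members,
let
\[
  \rho:=\max\{r-2,1\},\qquad \mu:=m+8(\rho-1),\qquad \omega(\A):=\rho\mu .
\]

\begin{lemma}\label{lemSize}
Let $\A_1,\A_2$ be the parts of a split of a configuration $\A$ of rank at least six, numbered
such that $\omega(\A_1)\ge\omega(\A_2)$. Then $\omega(\A_1)+3\,\omega(\A_2)\le\omega(\A)$.
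\end{lemma}

\begin{proof}
We index the parameters of $\A_i$ by~$i$. We have $\rho_1+\rho_2\le\rho$: this follows from
$r_1+r_2\le r+2$ if $r_1,r_2\ge3$, and from $r_1,r_2\le r-1$ otherwise. As $m_1+m_2\le m+8$, we
also have $\mu_1+\mu_2\le\mu$. By the inequality of arithmetic and geometric means,
\[
  \rho\mu\ge(\rho_1+\rho_2)(\mu_1+\mu_2)
  \ge\rho_1\mu_1+\rho_2\mu_2+2\sqrt{\rho_1\mu_1\cdot\rho_2\mu_2}
  \ge\rho_1\mu_1+3\rho_2\mu_2. \qedhere
\]
\end{proof}

The sizes of formulations obey the matching recursion.

\begin{lemma}\label{lemGlue}
The parts of any split of $\A$, in either order, satisfy $s(\A)\le s(\A_1)+3\,s(\A_2)$.
\end{lemma}

\begin{proof}
Let $R_i\subseteq\R^{\A_i'}\times\R^\Lambda$ be the projection of the solution set of a smallest
formulation of~$\A_i$. The subspaces of $L$ form at most three maximal chains~$\Gamma$. Write
$x=(x^1,x^2)$ with $x^i\in\R^{\A_i'}$, introduce variables $y,y^\Gamma\in\R^\Lambda$, and require
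\begin{gather}
  (x^1,y)\in R_1,\qquad (x^2,y^\Gamma)\in R_2\quad\text{for all }\Gamma,\label{eqCopies}\\
  \sum_{A\in\Lambda}\dim(A\cap D)\,(y_A+y^\Gamma_A)=\dim D
  \quad\text{for all }\Gamma\text{ and all }D\in\Gamma.\label{eqLink}
\end{gather}
Each condition in~\eqref{eqCopies} is expressed by its own copy of the formulation. The resulting
system has a bounded solution set and at most $s(\A_1)+3s(\A_2)$ inequalities.

(F1) Let $\B=\B_1\uplus\B_2$ be a basis with $\B_i\subseteq\A_i'$, and let $U_i\subseteq V_i$ be
the span of~$\B_i$. Put $J:=U_2\cap L$. Intersecting $V=U_1\oplus U_2$ with $V_1$ and with $V_2$
gives
\[
  V_1=U_1\oplus J,\qquad V_2=U_2+L .
\]
The second equation shows that $V_2=U_2\oplus J'$ for every complement $J'$ of $J$ in~$L$. For
each chain $\Gamma$ we choose a complement $J^\Gamma$ with
\[
  \dim(J\cap D)+\dim(J^\Gamma\cap D)=\dim D\qquad\text{for all }D\in\Gamma .
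\]
Any complement will do, unless $J$ is a point different from the point in~$\Gamma$; in that case
we take the point in~$\Gamma$. Now $\B_1$ together with $J\in\Lambda$ is a basis of~$\A_1$, and
$\B_2$ together with $J^\Gamma\in\Lambda$ is a basis of~$\A_2$, where zero subspaces are omitted.
Hence $x=\chi(\B)$, $y_A=[A=J]$ and $y^\Gamma_A=[A=J^\Gamma]$ satisfy \eqref{eqCopies}
and~\eqref{eqLink}.

(F2) Given $W$, let $W_i:=W\cap V_i$, and take a chain $\Gamma$ containing
$D:=W\cap L=W_1\cap W_2$. Add inequality~\eqref{eqSubspace} for $(x^1,y)$ and $W_1$ to that for
$(x^2,y^\Gamma)$ and~$W_2$. By~\eqref{eqLink}, the members of $\Lambda$ contribute $\dim D$ in
total. Therefore
\[
  \sum_{A\in\A}\dim(A\cap W)\,x_A\le\dim W_1+\dim W_2-\dim D=\dim(W_1+W_2)\le\dim W. \qedhere
\]
\end{proof}

\begin{theorem}\label{thmMain}
Every regular matroid $\M$ with $n$ elements and rank $r$ satisfies
\[
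  \xc(P(\M))=O(rn),\qquad\text{and in particular}\qquad\xc(P(\M))=O(n^2).
\]
\end{theorem}

\begin{proof}
We first show, by induction on the rank, that $s(\A)\le375\,\omega(\A)$ for every regular
configuration~$\A$. Since $\omega(\A)\ge\max\{m,rm/3\}$, this follows from~\eqref{eqSmall} and
Propositions~\ref{propGraphic} and~\ref{propCographic} if $\A$ has rank at most five, is graphic,
or is strictly cographic. Otherwise, Lemma~\ref{lemSplit} provides a regular split. Numbering its
parts as in Lemma~\ref{lemSize} and using Lemma~\ref{lemGlue}, we get
\[
  s(\A)\le s(\A_1)+3\,s(\A_2)\le375\big(\omega(\A_1)+3\,\omega(\A_2)\big)\le375\,\omega(\A).
\]

Now consider~$\M$. The coordinates of loops can be set to zero by equations, so we may assume that
$\M$ is loopless and nonempty. Represent it by vectors $a_e$ over~$\F_2$, and let $\A$ be the
family of the $n$ points $\{0,a_e\}$. This configuration is regular, its bases are those of~$\M$,
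and $\omega(\A)\le9rn$. Let $R$ be the projection to $\R^{\A}$ of the solution set of a smallest
formulation, and put
\[
  Q:=\{p \mid 0\le p\le x\text{ for some }x\in R\}.
\]
By (F1), the convex set $Q$ contains $\chi(I)$ for every subset $I$ of a basis, so
$P(\M)\subseteq Q$. Conversely, let $0\le p\le x\in R$, let $S$ be a set of elements, and let $W$
be the span of their vectors. By (F2),
\[
  p(S)\le\sum_{e:\,a_e\in W}x_e\le\dim W=\rk(S),
\]
so $p\in P(\M)$ by~\eqref{eqEdmonds}. Hence $Q=P(\M)$ and $\xc(P(\M))\le s(\A)+2n=O(rn)$.
\end{proof}

The proof gives a polynomial-time construction from a binary matrix representing~$\M$. An outcome
of Theorem~\ref{thmSeymour}, with the graph or the two summands, can be found in polynomial time
(see \cite[Chap.~20]{Schrijver} and~\cite{Truemper}), and the proof of Lemma~\ref{lemSplit} is
explicit. Since $\rho_1+\rho_2\le\rho$ and $\mu_1+\mu_2\le\mu$, the recursion ends in at most $r$
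configurations with at most $9n$ members each. By Lemma~\ref{lemSize}, the final system contains at
most $9rn$ copies of their formulations, linked by $O(rn)$ equations of type~\eqref{eqLink}.

\section{Concluding Remarks}
\label{secRemarks}

The variable of a line cannot be replaced by weights on its three points. To reproduce its
coefficients in~\eqref{eqSubspace}, each point would need weight one, while the three weights would
have to sum to two. The doubled triangles of~\cite{AF,Aprile} work around this obstacle, and
admitting lines as members removes it.

Theorem~\ref{thmMain} is tight up to polylogarithmic factors for the graphic matroids of complete
graphs, by a lower bound of Pelleriti and Pokutta~\cite{PP}. Like the earlier proofs of polynomial
bounds, ours depends on Seymour's theorem, which is now its only deep ingredient. The following
problem, already noted in~\cite{AF}, thus remains.

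\begin{quote}
\emph{Can a polynomial-size extended formulation of $P(\M)$ be obtained from a totally unimodular
representation of $\M$ without decomposing the matroid?}
\end{quote}

\end{document}
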